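# Half-harmonic maps into the circle: all attained degrees, and an exact multiplicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyder and Martinazzi proved that the Dirichlet problem for half-harmonic maps from an interval into the circle has at least two solutions for every nonconstant exterior datum. We determine, for every datum, exactly which degrees contain an energy minimizer. They form an interval of integers whose endpoints are given by two convex problems. For generic data every degree is attained, so there are infinitely many solutions. For real-analytic data we characterize when the interval is finite. For Möbius data we prove that there are exactly two solutions, minimizing or not.

## 1. Introduction

### Setting

Let $\mathbb D$ be the unit disc, $\mathbb T=\partial\mathbb D$ and $d\mu=d\theta/2\pi$. For $u\in L^2(\mathbb T;\mathbb C)$ let $\tilde u$ be the harmonic extension, and put
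$$E_\pm(u)=\sum_{n\ge1}n|\hat u(\pm n)|^2,\qquad E=E_++E_- .$$
Maps in $X=H^{1/2}(\mathbb T;\mathbb S^1)$ have an integer degree $\deg u=E_+(u)-E_-(u)$.

Let $\Omega\subset\mathbb T$ be a nonempty finite union of open arcs whose complement $J$ has nonempty interior $J^\circ$. For $g\in X$ set
$$\mathcal E_g=\{u\in X:u=g\text{ a.e. on }J\},\quad \mathcal E_{g,k}=\{u\in\mathcal E_g:\deg u=k\},\quad m_k=\inf_{\mathcal E_{g,k}}E,$$
$$\mathcal A(g)=\{k\in\mathbb Z: m_k\text{ is attained}\}.$$
A *solution* is a map $u\in\mathcal E_g$ that is half-harmonic in $\Omega$, meaning that $\frac{d}{dt}E(ue^{it\xi})|_{t=0}=0$ for all $\xi\in C_c^\infty(\Omega;\mathbb R)$. Minimizers in $\mathcal E_{g,k}$ are solutions, and solutions are smooth in $\Omega$ [DR, MS].

When $\Omega$ is one arc, a Möbius transformation turns this into the problem on $(-1,1)\subset\mathbb R$ studied in [HM1]. The energy there is $2\pi E$.

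### Previous results

For one arc and $g|_J$ nonconstant, the main theorem of [HM1] says that $\mathcal A(g)$ contains two consecutive integers. The best results I know are in the 2026 sequel [HM2]:

* Three degrees are attained for certain continuous data with equal values at the two endpoints.
* For a Blaschke product of degree $d\geq 1$, between two and four specified degrees are attained, and no degree above $d$ is.
* For data of energy $E\le\Lambda<1$, any prescribed finite number of solutions exist on two sufficiently close intervals.

That paper describes the determination of $\mathcal A(g)$ as largely open. Its Open Question 3 asks whether $\mathcal A(g)$ can be finite. Its Open Question 4 asks whether Blaschke data of degree $d$ satisfy $|m_{k+1}-m_k|<1$ for $0\le k<d$, so that all the degrees $0,\dots,d$ are attained. Whether negative degrees are attained for Möbius data was already left open in [HM1].

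For harmonic maps $\mathbb D\to\mathbb S^2$, the second solution is due to Brezis–Coron [BC] and Jost [J]. Kuwert [K] showed that the attained degrees are those between the degrees of the anticonformal and conformal extensions of the datum, where a missing extension imposes no bound. The Brezis–Coron example was recently shown to have exactly two solutions [GHHLW].

### New results

Consider the convex set
$$\mathcal K_g=\{v\in L^\infty(\mathbb T;\mathbb C):|v|\le1,\ v=g\text{ a.e. on }J\}.$$
Where a unimodular function $u$ is smooth, define
$$a=-i\bar u\,\partial_\theta u,\qquad b(\zeta)=\int_{\mathbb T}\frac{|u(\zeta)-u(z)|^2}{|\zeta-z|^2}\,d\mu(z).$$
Thus $a$ is the derivative of the phase, and $b>0$ unless $u$ is constant.

**Theorem 1 (all attained degrees).** *Let $g\in X$. On $\mathcal K_g$, the functional $E_-$ has a unique minimizer $v_+$, and $E_+$ has a unique minimizer $v_-$. Put $k_\pm=\deg v_\pm$ if $v_\pm\in X$, and $k_\pm=\pm\infty$ otherwise.*

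1. *$\mathcal A(g)=\{k\in\mathbb Z:k_-\le k\le k_+\}$. For these $k$, every minimizing sequence is precompact in $H^{1/2}$.*
2. *If $g|_J$ is nonconstant, then $k_-<k_+$.*
3. *If $k_\pm$ is finite, then $v_\pm$ is the only minimizer of degree $k_\pm$, and $m_{k_\pm\pm j}=m_{k_\pm}+j$ for all $j\ge0$.*
4. *A solution equals $v_\pm$ if and only if $\pm a\ge b$ on $\Omega$.*
5. *$k\in\mathcal A(g)$ if and only if $m_k<1+\min(m_{k-1},m_{k+1})$.*

**Theorem 2 (generic data).** *The set of $g$ with $\mathcal A(g)=\mathbb Z$ is a dense $G_\delta$ in $X$. It contains continuous maps of arbitrarily small energy.*

In the remaining theorems **$\Omega=I$ is a single arc**. We write $\mathcal H^r$ for the Hardy spaces of $\mathbb D$, and count unimodular constants as finite Blaschke products.

**Theorem 3 (analytic data).** *Suppose that $g|_J$ extends real-analytically to an open arc containing $J$. Then $k_+=\infty$ if and only if $g|_J$ is the trace of some $F\in\mathcal H^\infty$ with $|F|\le1$ that is not a finite Blaschke product. Likewise, $k_-=-\infty$ if and only if $\bar g|_J$ is such a trace.*

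So analytic data with no holomorphic or antiholomorphic extension have only finitely many attained degrees. This is the opposite of what happens in Kuwert's theorem.

**Theorem 4 (monotone data).** *Let $g$ be smooth and nonconstant on $J^\circ$, with nondecreasing phase. Every solution $u$ satisfies*
$$\deg u\ge N(u):=\text{the number of zeros of }\partial_z\tilde u\text{ in }\mathbb D\text{, with multiplicity},$$
*and equality implies $u=v_-$. In particular, no solution has negative degree, and at most one has degree zero.*

*If $g$ is a Blaschke product of degree $d\ge1$, then $\mathcal A(g)=\{k_-,\dots,d\}$ with $0\le k_-\le d-1$. For $g=z^d$ we have $\mathcal A(g)=\{0,\dots,d\}$ if $J$ is short enough, and $\mathcal A(g)=\{d-1,d\}$ if $\mu(I)\le 1/(6d)$.*

This answers Open Question 3 of [HM2] affirmatively. It answers Open Question 4 negatively in general. In the case singled out there, $\big(\frac{x-i\varepsilon}{x+i\varepsilon}\big)^d$ with $\varepsilon$ small, the answer is affirmative.

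**Theorem 5 (exactly two solutions).** *Let $g$ be an automorphism of $\mathbb D$. For every arc $I$ there are exactly two solutions: $g$ itself, and the minimizer of degree zero.*

This covers all the data $g_\lambda$ of [HM1, Theorem 1.3]. It shows that the number two in the main theorem of [HM1] is optimal even among all critical points.

## 2. Preliminaries

We use the following standard facts [BM, HM1, HM2].

* Multiplication is continuous on $X$, the degree is continuous and additive, and $E(uv)^{1/2}\le E(u)^{1/2}+E(v)^{1/2}$.
* Every $u\in X$ has the form $z^{\deg u}e^{i\varphi}$ with $\varphi\in H^{1/2}(\mathbb T;\mathbb R)$. An integer-valued $H^{1/2}$ function on an arc is constant.
* Smooth maps that are constant near a given point are dense in $X$.
* The elements of $X\cap\mathcal H^\infty$ are the finite Blaschke products.

Complex conjugation exchanges $E_+$ and $E_-$, and reverses the signs of $a$ and of the degree. So each statement about $v_+$ gives one about $v_-$.

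**Cutoffs.** Let $P$ be the orthogonal projection onto $\mathcal H^2$. For $w\in L^\infty$ let $H_w\phi=(1-P)(w\phi)$, $\phi\in\mathcal H^2$, be the Hankel operator. Its Hilbert–Schmidt norm satisfies $\|H_w\|_{HS}^2=E_-(w)$. The identity $H_{\eta w}\phi=(1-P)(\eta H_w\phi)+H_\eta P(w\phi)$ gives
$$E_-(\eta w)^{1/2}\le\|\eta H_w\|_{HS}+\|w\|_\infty E_-(\eta)^{1/2}.\tag{1}$$
Points have zero $H^{1/2}$ capacity. Hence there are smooth functions $0\le\chi_j\le1$, equal to $1$ near $\partial\Omega$, with $\chi_j\to0$ a.e. and $E(\chi_j)\to0$. By (1) and dominated convergence,
$$E_-(\chi_jw)\to0\quad\text{whenever }w\in L^\infty,\ E_-(w)<\infty.\tag{2}$$

**Two holomorphic functions.** For $v\in L^\infty$ put
$$p=z\,\partial_z\tilde v=\sum_{n\ge1}n\hat v(n)z^n,\qquad q=\sum_{n\ge1}n\overline{\hat v(-n)}z^n .$$
The gradient estimate for bounded harmonic functions gives $|p|+|q|\le C/(1-|z|)$. The distributional boundary values satisfy $2p=(|D|+D)v$ and $2\bar q=(|D|-D)v$, where $D=-i\partial_\theta$.

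If $v$ is smooth on an open arc, then $p,q$ are smooth up to that arc, and on it
$$|D|v(\zeta)=2\,\mathrm{p.v.}\!\int\frac{v(\zeta)-v(z)}{|\zeta-z|^2}\,d\mu(z).\tag{3}$$
If $v$ is real-analytic on the arc, then $p,q$ extend holomorphically across it.

Suppose also that $|v|=1$ a.e. Then (3) gives $|D|v=(b+ic)v$ on the arc, for a real function $c$. Therefore
$$2p=(b+a+ic)v,\qquad 2q=(b-a-ic)\bar v.\tag{4}$$
For a solution, $c=0$ on $\Omega$.

Let $\langle\cdot,\cdot\rangle_-$ be the real bilinear form of $E_-$. If $E_-(v)<\infty$, then for smooth $w$
$$\langle v,w\rangle_-=\operatorname{Re}\int qw\,d\mu,\tag{5}$$
where the integral is a distributional pairing. By mollification, (5) also holds if $w$ is bounded, $E_-(w)<\infty$, and $w$ is compactly supported in an open set on which $q$ is locally integrable.

## 3. Proof of Theorem 1

The set $\mathcal K_g$ is weakly compact in $L^2$, and $E_-$ is weakly lower semicontinuous and finite at $g$. So a minimizer exists. By convexity and the parallelogram law, the difference $w$ of two minimizers has $E_-(w)=0$. Thus $w\in\mathcal H^\infty$. Since $w$ vanishes on $J$, it is zero.

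**Lemma 6.** *A solution $u$ with $a\ge b$ on $\Omega$ equals $v_+$.*

*Proof.* Let $w=v_+-u$. The function $(1-\chi_j)w$ has compact support in $\Omega$. By (4) and (5),
$$2\langle u,(1-\chi_j)w\rangle_-=\int_\Omega(1-\chi_j)(a-b)\big(1-\operatorname{Re}(\bar uv_+)\big)\,d\mu\ge0.$$
By (2), $\langle u,w\rangle_-\ge0$. Hence $E_-(v_+)\ge E_-(u)$, and uniqueness gives $u=v_+$. ∎

Put $e_k=\inf_{\mathcal E_{g,k}}E_-=(m_k-k)/2$.

**Lemma 7.** *Every class $\mathcal E_{g,k}$ is nonempty, and $e_{k+1}\le e_k$. If a solution $u$ of degree $k$ has $a<b$ at some point of $\Omega$, then $e_{k+1}<E_-(u)$.*

*Proof.* Rotate so that $1\in\Omega$ and, for the last assertion, $a(1)<b(1)$. Let $r=1-\varepsilon$ and
$$B=\frac{r-z}{1-rz},\qquad\text{so that}\qquad B-1=-\varepsilon\,\frac{1+z}{1-rz}.$$
The Taylor coefficients of $B-1$ are bounded by $2\varepsilon$. Also $\int|B-1|^2d\mu=2\varepsilon$, and $B-1=O(\varepsilon)$ in $C^1$ away from $1$. Hence $\varepsilon^{-1}|B-1|^2d\mu\rightharpoonup2\delta_1$.

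Fix a real $\eta\in C_c^\infty(\Omega)$ equal to $1$ near $1$. For small $\varepsilon$ set
$$\beta=B\exp\big(-(1-\eta)\operatorname{Log}B\big).$$
This is a smooth unimodular map of degree one. It equals $1$ outside $\operatorname{supp}\eta$, and $\|\beta-B\|_{C^1}=O(\varepsilon)$. Multiplication by $\beta$ is a bijection $\mathcal E_{g,k}\to\mathcal E_{g,k+1}$. Since $E_-(\beta)=O(\varepsilon^2)$, inequality (1) gives $e_{k+1}\le e_k$.

Now let $u$ be a solution. Choose $\psi\in C^\infty(\mathbb T)$ equal to $u$ on $\operatorname{supp}\eta$, so that $w:=u\beta-u=\psi(\beta-1)$. For $n\ge1$,
$$\big|\widehat{\psi(B-1)}(-n)\big|\le2\varepsilon\sum_{j\ge n}|\hat\psi(-j)|.$$
The sum decays rapidly in $n$, so $E_-(w)=O(\varepsilon^2)$. By (4) and (5),
$$E_-(u\beta)=E_-(u)+E_-(w)+\frac12\int_\Omega(a-b)|\beta-1|^2d\mu=E_-(u)+\varepsilon\,(a-b)(1)+o(\varepsilon).$$
This is less than $E_-(u)$ for small $\varepsilon$. ∎

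Part 4 follows from Lemmas 6 and 7.

Suppose $k_+<\infty$. For $k\ge k_+$ we have $E_-(v_+)\le e_k\le e_{k_+}=E_-(v_+)$, and only $v_+$ attains this value. Together with conjugation, this proves part 3 and shows that $\mathcal A(g)\subset[k_-,k_+]$.

For the reverse inclusion we use the compactness scheme of [BC, K]. Let $(u_n)$ be a minimizing sequence in $\mathcal E_{g,k}$. A subsequence converges weakly in $H^{1/2}$ and a.e. to some $u\in\mathcal E_{g,\ell}$. If $\ell<k$, then
$$e_\ell\le E_-(u)\le e_k\le e_{\ell+1}\le e_\ell .$$
So $u$ minimizes in its class, and $e_{\ell+1}=E_-(u)$. Lemmas 7 and 6 give $u=v_+$, whence $k>k_+$. Similarly, $\ell>k$ forces $k<k_-$.

Thus $k_-\le k\le k_+$ implies $\ell=k$. Then $E(u)=m_k=\lim E(u_n)$, and the convergence is strong. This proves part 1.

Since $E$ has a minimizer on $\mathcal E_g$, we have $k_-\le k_+$. If equality holds, then $v_-=v_+$ by part 3. Part 4 then gives $b=0$ on $\Omega$, so $v_+$ is constant. This proves part 2.

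If $k\notin\mathcal A(g)$, the inequality in part 5 fails by part 3. Let $k\in\mathcal A(g)$. If $k=k_-$, then $m_{k-1}=m_k+1$. Otherwise there is a minimizer of degree $k-1$. It is not $v_+$, so $e_k<e_{k-1}$ by Lemmas 6 and 7. In both cases $m_k<m_{k-1}+1$. By conjugation, $m_k<m_{k+1}+1$. ∎

## 4. Proof of Theorem 2

If $g_n\to g$ in $X$, then $\rho_n=g_n\bar g\to1$. For large $n$, multiplication by $\rho_n$ maps $\mathcal E_{g,k}$ onto $\mathcal E_{g_n,k}$ and changes $E^{1/2}$ by at most $E(\rho_n)^{1/2}$. So $m_k$ depends continuously on $g$. By Theorem 1(5), each set $\{g:k\in\mathcal A(g)\}$ is open. It remains to show that their intersection is dense.

Rotate so that small $\theta<0$ correspond to points of $J$ and small $\theta>0$ to points of $\Omega$. Let $\gamma$ be a continuous real function on $\mathbb T$, smooth except at $\theta=0$, with
$$\gamma(\theta)=F\big(\log(1/|\theta|)\big)\ \text{ for small }|\theta|,\qquad F(s)=\frac{\sin\log s}{\log s}.$$
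Since $F'$ is square integrable near infinity, the radial extension of $\gamma$ has finite Dirichlet integral near the singular point. Hence $\gamma\in H^{1/2}$.

Let $g_0\in X$ be smooth and constant near $\theta=0$, and put $g=g_0e^{i\varepsilon\gamma}$ with $\varepsilon>0$. Such maps are continuous and dense in $X$. We claim that $\mathcal A(g)=\mathbb Z$.

Otherwise Theorem 1 gives a solution $u$ for which $a$ has one sign on $\Omega$. On a small interval $(-\delta,\delta)$ write $u\bar g=e^{i\xi}$, with $\xi\in H^{1/2}$ and $\xi=0$ on $(-\delta,0)$. The Gagliardo integral of $\xi$ over $(-\delta,0)\times(0,\delta)$ is finite, so
$$\int_0^\delta\xi(\theta)^2\,\frac{d\theta}\theta<\infty.\tag{6}$$
On $(0,\delta)$, the function $\xi+\varepsilon\gamma$ differs by a constant from a smooth phase of $u$. It is therefore monotone, so it is either nonpositive or nonnegative near $0^+$. Hence $|\xi|\ge\varepsilon\gamma^+$ near $0^+$, or $|\xi|\ge\varepsilon\gamma^-$ near $0^+$, where $\gamma^\pm$ are the positive and negative parts. Both integrals $\int^\infty(F^\pm)^2ds$ diverge, which contradicts (6). ∎

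## 5. Counting zeros

From now on $\Omega=I$ is an arc with endpoints $\zeta_1\ne\zeta_2$. We need a form of the argument principle that requires no regularity at these points.

Let $S=\{s+it:0<t<\pi\}$. Choose a conformal map $z:S\to\mathbb D$, Möbius in $e^{s+it}$, that takes the bottom line to $I$ and the top line to $J^\circ$. Moving counterclockwise along $J$ corresponds to decreasing $s$. We have
$$1-|z|\ge C^{-1}e^{-|s|}\sin t,\qquad |z'|\asymp\operatorname{dist}(z,\partial I)\asymp e^{-|s|}.\tag{7}$$

**Convention.** Arguments of functions on $J^\circ$, or on the top line, are continued counterclockwise, with a jump of $-j\pi$ at each zero of order $j$.

The following is a variant of Littlewood's classical lemma.

**Lemma 8.** *Let $Q\not\equiv0$ be meromorphic in $S$ with finitely many poles, smooth up to $\partial S$, and real on the bottom line. Assume that $Q$ extends holomorphically near each of its zeros on the top line. Let $A(s)=\arg Q(s+i\pi)$ and*
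$$L(s)=\int_0^\pi\log|Q(s+it)|\,dt.$$
*Call $s$ regular if the segment $[s,s+i\pi]$ contains no zero or pole.*

*(i) For regular $s$, the number $n(s)=(A(s)-L'(s))/\pi$ is an integer, and $Q(s)$ has the sign $(-1)^{n(s)}$.*

*(ii) For regular $s_-<s_+$,*
$$2N+Z=n(s_-)-n(s_+).$$
*Here $N$ counts zeros minus poles in $(s_-,s_+)\times(0,\pi)$, and $Z$ counts zeros on the bottom side.*

*(iii) If $L(s)\le\kappa|s|+o(|s|)$ as $|s|\to\infty$, and $\kappa'>\kappa$, there are regular points $s_\pm$, arbitrarily far towards $\pm\infty$, with $L'(s_+)<\kappa'$ and $L'(s_-)>-\kappa'$.*

*Proof.* By reflection, $Q$ extends across the bottom line. So the nonregular values of $s$ are discrete, and $L$ is continuous. For regular $s$, the Cauchy–Riemann equations show that $L'(s)$ is the increment of $\arg Q$ from $s$ to $s+i\pi$. This gives (i).

The argument principle, with inward indentations at boundary zeros, gives
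$$2\pi N=-\pi Z+L'(s_+)+A(s_-)-A(s_+)-L'(s_-),$$
which is (ii). If (iii) failed, integrating $L'$ would contradict the bound on $L$. ∎

Next suppose that $|v|=1$ a.e. and that $v=G$ on $J$, where $G\in C^\infty(\mathbb T;\mathbb S^1)$ is real-analytic near $J$. Write
$$\bar Gv=1-\nu+i\sigma$$
with $\nu,\sigma$ real. Both vanish on $J$, and $\nu\ge0$. On $J^\circ$ put
$$W=2qG=b-a-ic.$$
Applying (3) to $v-G$ and using angles as variables, we get
$$\overline{W(\theta)}=\big(\bar G(|D|-D)G\big)(\theta)+\frac1\pi\int_I(\nu-i\sigma)(\alpha)\,\frac{\overline{G(\theta)}G(\alpha)}{4\sin^2\frac{\alpha-\theta}2}\,d\alpha.\tag{8}$$
Where $a>0$, define
$$M=(b/a)'+c,\qquad\text{with }'=d/d\theta.$$
The point of this combination is that the singular contribution of $\sigma$ to (8) cancels in it, leaving that of the nonnegative function $\nu$.

**Lemma 9.** *Suppose $W\not\equiv0$, and let $\vartheta=\arg W$. On a subarc of $J^\circ$ where $a>0$ and $M\le0$, the function $\vartheta$ cannot reach a value in $-\frac\pi2+2\pi\mathbb Z$ from below. On a subarc where $a>0$ and $M\ge0$, it cannot reach a value in $\frac\pi2+2\pi\mathbb Z$ from below.*

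*Proof.* All jumps of $\vartheta$ are downward. At the stated values we have $b=a$, with $c>0$ in the first case and $c<0$ in the second. Hence
$$\vartheta'=\frac{(b-a)'}{c}=-a\Big(1-\frac Mc\Big)<0.\qquad∎$$

## 6. Proof of Theorem 3

If $g|_J$ is the trace of some $F\in\mathcal H^\infty$ with $|F|\le1$, then $v_+=F$. In that case $k_+<\infty$ exactly when $F$ is a finite Blaschke product.

Suppose there is no such $F$. Put $v=v_+$, so that $q\not\equiv0$. We must prove that $v\in X$. Choose $G\in C^\infty(\mathbb T;\mathbb S^1)$, real-analytic near $J$ and equal to $g$ on $J$. Let $\omega=(z-\zeta_1)(z-\zeta_2)$.

### Step 1: $\omega q\in\mathcal H^1$, $|v|=1$ a.e., and $qv\le0$ a.e. on $I$

Let $0\le\eta\le1$ be Lipschitz and vanish on $J$, and let $\psi\in C_c^\infty(I)$ satisfy $|\psi|\le\eta$. Then $(1-\eta)v+\psi$ belongs to $\mathcal K_g$, and has finite $E_-$ by (1). Minimality on the convex set $\mathcal K_g$ gives
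$$\operatorname{Re}\int q\psi\,d\mu\ge\langle v,\eta v\rangle_-.\tag{9}$$
Taking $\eta=\frac14|\omega|1_I$, we obtain
$$\Big|\int\omega q\phi\,d\mu\Big|\le C\|\phi\|_\infty\tag{10}$$
for $\phi\in C_c^\infty(I)$.

On $J^\circ$, formula (3) gives $2\bar q=(|D|-D)G+|D|(v-G)=O(1/|\omega|)$. So (10) holds for all smooth $\phi$ vanishing near $\partial I$. Since $q\in H^{-1/2}$, the cutoffs $\chi_j$ extend it to all smooth $\phi$. Thus $\omega q$ is a finite measure, and $\omega q\in\mathcal H^1$ by the theorem of F. and M. Riesz. In particular $q\ne0$ a.e.

Now take $\eta\in C_c^\infty(I;[0,1])$ and $\psi=\eta\phi_j$ in (9), where the $\phi_j$ are smooth, $|\phi_j|\le1$, and $\phi_j\to-\bar q/|q|$ a.e. Using (5) we get
$$\int\eta\,\big(|q|+\operatorname{Re}(qv)\big)\,d\mu\le0.$$
Hence $qv=-|q|$ and $|v|=1$ a.e. on $I$.

### Step 2: the increase of $\vartheta=\arg W$ along subarcs of $J^\circ$ is bounded above

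On compact subarcs this follows from analyticity, so we consider an endpoint.

We have $b\ge\frac14\int|v-\hat v(0)|^2d\mu>0$ on $J^\circ$. If $a\le0$ at the endpoint, then $\operatorname{Re}W>0$ near it, and we are done. Suppose $a>0$ there. By Lemma 9 it suffices to show that $M$ does not change sign near the endpoint.

Place the endpoint at $\theta=0$, with $J$ on its left and $(0,\delta)\subset I$ for a small $\delta$. The other endpoint is treated in the same way after reversing the variables. Near $(0,0)$, the kernel in (8) equals
$$\frac1{(\alpha-\theta)^2}+\frac{ia(\theta)}{\alpha-\theta}+\text{a function analytic in }(\alpha,\theta).$$
For $\theta<0$ put
$$U(\theta)=\frac1\pi\int_0^\delta\frac{\nu(\alpha)}{\alpha-\theta}\,d\alpha,\qquad V(\theta)=\frac1\pi\int_0^\delta\frac{\sigma(\alpha)}{\alpha-\theta}\,d\alpha.$$
Modulo functions analytic at $0$, formula (8) reads $b-a=U'+aV$ and $c=aU-V'$. Therefore
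$$aM=U''-\frac{a'}aU'+a^2U+h,\qquad h\text{ analytic at }0.\tag{11}$$

Suppose that zeros of $aM$ accumulate at $0^-$. By Rolle's theorem, so do the zeros of each of its derivatives. Since $\nu\ge0$, every $U^{(j)}$ is nonnegative and nondecreasing. Splitting the integral at $\alpha-\theta=\varepsilon$ gives $U^{(j)}\le\varepsilon U^{(j+1)}+C_{j,\varepsilon}$. Differentiating (11), we find that near $0^-$
$$(aM)^{(j)}\ge\tfrac12U^{(j+2)}-C_j .$$
So each $U^{(j+2)}$ is bounded along a sequence tending to $0^-$, and hence bounded near $0^-$ by monotonicity.

Thus $U$ is smooth up to $0$, and $aM$ vanishes there to infinite order. By (11), the Taylor series of $U$ at $0$ formally solves a nonsingular linear differential equation with analytic coefficients. It therefore converges, which means that
$$\int_0^\delta\nu(\alpha)\alpha^{-j-1}d\alpha\le C^{j+1}\quad\text{for all }j.$$
This forces $\nu=0$ a.e. near $0$, as in Pringsheim's theorem. Then $U$ and $aM$ are analytic at $0$, so $M\equiv0$ near $0$. In every case, $M$ does not change sign near the endpoint.

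Denote the resulting upper bound for the increase of $\vartheta$ by $C_0$.

### Step 3: $E_+(v)<\infty$

We use the relation between Toeplitz and Hankel operators with unimodular symbol, as in Peller–Khrushchev [PK]. Let $T\phi=P(v\phi)$ on $\mathcal H^2$. Since $|v|=1$,
$$1-T^*T=H_v^*H_v,\qquad 1-TT^*=H_{\bar v}^*H_{\bar v}.$$
By polar decomposition, $T^*T$ and $TT^*$ are unitarily equivalent on the orthogonal complements of their kernels. Taking traces gives
$$E_+(v)\le E_-(v)+\dim\ker T^*.$$

Suppose $\dim\ker T^*\ge \ell\geq 1$. Choose $0\ne\phi\in\ker T^*$ vanishing to order at least $\ell-1$ at the origin. Since $P(\bar v\phi)=0$, the function $\psi=v\bar\phi$ belongs to $\mathcal H^2$. The holomorphic function
$$R=2\phi\psi q\not\equiv0$$
vanishes to order at least $\ell$ at the origin, and has boundary values $2|\phi|^2qv$.

We show that $R$ extends across $I$, using the factorization argument of Neuwirth–Newman [NN]. The function $\omega/z$ has constant argument on $I$. By Step 1, some unimodular constant multiple $R_1$ of $\omega R/z$ is nonnegative on $I$, and $R_1\in\mathcal H^{1/2}$. Write $R_1=Bf^2$ with $B$ a Blaschke product and $f\in\mathcal H^1$. Then $Bf=\bar f$ on $I$. The $\mathcal H^1$ functions $f+Bf$ and $i(f-Bf)$ are real on $I$, so they extend by reflection. Hence so do $R_1=f\cdot Bf$ and $R$.

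On $J^\circ$ we have $\psi/G=\bar\phi$. The same reflection argument extends $\phi$ and $\psi/G$ across $J^\circ$. There $R=|\phi|^2W$, and the factor $|\phi|^2$ contributes only downward jumps to the argument.

Apply Lemma 8 to $Q=R\circ z$. Step 2 gives $A(s_-)-A(s_+)\le C_0$. Since $|R|\le C(1-|z|)^{-2}$, (7) gives $L(s)\le2\pi|s|+C$. Taking $\kappa'=3\pi$, we obtain
$$2\pi \ell\le C_0+6\pi.$$
The constant $C_0$ does not depend on $\phi$. So $\ker T^*$ is finite-dimensional, and $v\in X$. ∎

## 7. Proof of Theorem 4

Write the solution as $u=z^ke^{i\varphi}$ with $k=\deg u$ and $\varphi\in H^{1/2}$. The function $\varphi$ is smooth away from $\partial I$. Let $\Psi$ be holomorphic in $\mathbb D$ with $\operatorname{Re}\Psi=\varphi$ on $\mathbb T$, and put
$$R=2p\,z^{-k}e^{-i\Psi}.$$
By (4), $R=(b+a+ic)e^{\operatorname{Im}\Psi}$ on $I\cup J^\circ$. So $R$ is real on $I$ and has positive real part on $J^\circ$. Its number of zeros minus poles in $\mathbb D$ is $N(u)+1-k$.

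Apply Lemma 8 to $Q=R\circ z$, choosing $|A|<\pi/2$. Since $\Psi\circ z$ has finite Dirichlet integral on $S$, the Cauchy–Schwarz inequality gives
$$\int_0^\pi\operatorname{Im}\Psi(z(s+it))\,dt=O(1+|s|^{1/2}).$$
With $|p|\le C/(1-|z|)$ and (7), this yields $L(s)\le\pi|s|+o(|s|)$.

Take $\kappa'=3\pi/2$. Then $n(s_-)<2$ and $n(s_+)>-2$, so $n(s_-)\le1$ and $n(s_+)\ge-1$. Letting $s_\pm\to\pm\infty$ gives
$$2\big(N(u)+1-k\big)+Z\le2,$$
where $Z$ now counts all zeros on $I$. Hence $k\ge N(u)$. If equality holds, then $Z=0$ and $n(s_\pm)=\mp1$ for large rectangles. So $a+b<0$ on $I$, and $u=v_-$ by Theorem 1(4).

If $g$ is a Blaschke product of degree $d\geq 1$, then $v_+=g$ and the phase of $g$ is increasing. Hence $0\le k_-<k_+=d$.

Let $g=z^d$. If $J=\{|\theta|\le\varepsilon\}$, use the competitor $\exp(id\,\theta\chi(\theta/\varepsilon))$, where $\chi$ is a fixed cutoff equal to $1$ on $[-1,1]$. Its energy is $O(\varepsilon^2)$. Since $|\deg u|\le E(u)$, an absolute minimizer has degree zero for small $\varepsilon$. So $k_-=0$.

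Finally let $\mu(I)\le1/(6d)$ and $d\ge2$; the case $d=1$ is already covered. For $u\in\mathcal E_g$ and $|z|=1-1/d$,
$$|\partial_z\tilde u-dz^{d-1}|=\Big|\int_I\frac{(u-g)(\zeta)\,\bar\zeta}{(1-\bar\zeta z)^2}\,d\mu(\zeta)\Big|\le2\mu(I)d^2\le\frac d3<d\Big(1-\frac1d\Big)^{d-1}.$$
By Rouché's theorem $N(u)\ge d-1$. So $k_-=d-1$. ∎

**Example.** On the line, prescribe $g(x)=e^{-i/x}$ for $|x|\ge1$. Theorem 3 gives $k_+=\infty$, and Theorem 4 gives $k_-\ge0$. Extend $g$ by $e^{-ix}$ on $(-1,1)$. Its phase extends to the upper half-plane as $-\operatorname{Re}z$ for $|z|\le 1$ and $-\operatorname{Re}(1/z)$ for $|z|\ge 1$, with Dirichlet integral $\pi$. Thus $E\le\frac12$, and an absolute minimizer has degree zero. Hence $\mathcal A(g)=\{0,1,2,\dots\}$.

## 8. Proof of Theorem 5

By conformal invariance we may assume $g=z$. Then $v_+=z$ and $k_+=1$, so Theorem 1 provides a minimizer of degree zero. It suffices to show that every solution $u\ne z$ equals $v_-$.

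As in the treatment of constant data in [HM1], we use the Hopf differential. In strip coordinates it is
$$Q=-4pq\,(z'/z)^2.$$
It is holomorphic because $p(0)=q(0)=0$. It is integrable on $S$ because $p/z,q/z\in L^2(\mathbb D)$. By (4), on $\partial S$,
$$Q=|z'|^2(b^2-a^2)\ \text{ on the bottom},\qquad Q=|z'|^2(b+1+ic)\,W\ \text{ on the top},\tag{12}$$
where $W=b-1-ic$. Moreover $Q$ extends holomorphically across both lines. We will prove that $Q<0$ on the bottom line.

### Step 1: the argument on the top line

Put $\tau=\cot\frac{\theta-\alpha}2$. For $G=z$, formula (8) becomes
$$b-1+ic=\frac1{4\pi}\int_I(\nu-i\sigma)(\tau-i)^2\,d\alpha.$$
Its real and imaginary parts are
$$b-1=\frac1{4\pi}\int_I\big[\nu(\tau^2-1)-2\sigma\tau\big]d\alpha,\qquad c=-\frac1{4\pi}\int_I\big[2\nu\tau+\sigma(\tau^2-1)\big]d\alpha.$$
Since $\partial_\theta\tau=-\frac12(1+\tau^2)$, we get
$$M=b'+c=\frac1{4\pi}\int_I\big[2\sigma-\nu(\tau^3+3\tau)\big]d\alpha,\qquad M'=\frac3{8\pi}\int_I\nu\,(1+\tau^2)^2d\alpha.$$
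As $u\ne z$, we have $\nu\not\equiv0$. So $M$ is strictly increasing along $J^\circ$. In particular $W\not\equiv0$ and $Q\not\equiv0$.

Fix regular $s_-<s_+$, and normalize $\vartheta=\arg W$ by $\vartheta(s_+)\in[-\frac\pi2,\frac{3\pi}2)$. Move counterclockwise from $s_+$ to $s_-$. By Lemma 9, $\vartheta$ stays below $3\pi/2$ while $M\le0$, and below $5\pi/2$ afterwards.

Take $A=\vartheta+\arg(b+1+ic)$. The second term lies in $(-\frac\pi2,\frac\pi2)$ and has the sign of $c=-\operatorname{Im}W$. It is therefore nonnegative when $\vartheta\in[-\frac\pi2,0]$, and nonpositive when $\vartheta\in[2\pi,\frac{5\pi}2)$. It follows that
$$A(s_+)\ge-\frac\pi2,\qquad A(s_-)<\frac{5\pi}2.\tag{13}$$

### Step 2: decay

By (8) and (7), $|c|\le Ce^{|s|}$ on the top line. So $|\operatorname{Im}Q|=2|c||z'|^2\le Ce^{-|s|}$ there, while $\operatorname{Im}Q=0$ on the bottom line.

For large $C$ and either sign, the function
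$$\Big(|\operatorname{Im}Q|-Ce^{\pm3s/4}\sin\tfrac{3t}4\Big)^+$$
is subharmonic in $S$ and vanishes on $\partial S$. Its extension by zero is nonnegative, subharmonic and integrable on $\mathbb C$. By the mean value inequality it is zero. Hence $|\operatorname{Im}Q|\le Ce^{-3|s|/4}$ in $S$.

The gradient estimate now gives $|Q'|\le Ce^{-3|s|/4}/\sin t$. Since $Q\in L^1(S)$, it tends to zero at both ends of each interior horizontal line. Integrating along these lines gives $|Q|\le Ce^{-3|s|/4}/\sin t$. Therefore
$$L(s)\le C-\tfrac{3\pi}4|s|.$$

### Step 3: conclusion

By Lemma 8(iii), we can choose $s_\pm$ arbitrarily far out with $L'(s_+)<-\pi/2$ and $L'(s_-)>\pi/2$. Then (13) gives $n(s_+)>0$ and $n(s_-)<2$. These are integers, so
$$0\le2N+Z=n(s_-)-n(s_+)\le0.$$
Thus $Z=0$ and $n(s_\pm)=1$. Hence $Q<0$ on the whole bottom line.

By (12), $|a|>b$ on $I$. Since $I$ is connected, either $a>b$ throughout $I$ or $-a>b$ throughout $I$. By Theorem 1(4), the first alternative would give $u=v_+=z$. So $u=v_-$. ∎

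## References

[BC] H. Brezis, J.-M. Coron, *Large solutions for harmonic maps in two dimensions*, Comm. Math. Phys. 92 (1983), 203–215.

[BM] H. Brezis, P. Mironescu, *Sobolev Maps to the Circle*, Birkhäuser, 2021.

[DR] F. Da Lio, T. Rivière, *Three-term commutator estimates and the regularity of 1/2-harmonic maps into spheres*, Anal. PDE 4 (2011), 149–190.

[GHHLW] Q. Guo, X. Huang, Y. C. Huang, F. Lin, J. Wei, *On Brezis' Open Problem 3.1*, arXiv:2606.08648.

[HM1] A. Hyder, L. Martinazzi, *One-dimensional half-harmonic maps into the circle and their degree*, arXiv:2405.18037.

[HM2] A. Hyder, L. Martinazzi, *Non-constancy and multiplicity of half-harmonic maps from intervals into the circle*, arXiv:2607.20016.

[J] J. Jost, *The Dirichlet problem for harmonic maps from a surface with boundary onto a 2-sphere with nonconstant boundary values*, J. Differential Geom. 19 (1984), 393–401.

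[K] E. Kuwert, *Minimizing the energy of maps from a surface into a 2-sphere with prescribed degree and boundary values*, Manuscripta Math. 83 (1994), 31–38.

[MS] V. Millot, Y. Sire, *On a fractional Ginzburg–Landau equation and 1/2-harmonic maps into spheres*, Arch. Ration. Mech. Anal. 215 (2015), 125–210.

[NN] J. Neuwirth, D. J. Newman, *Positive $H^{1/2}$ functions are constants*, Proc. Amer. Math. Soc. 18 (1967), 958.

[PK] V. V. Peller, S. V. Khrushchev, *Hankel operators, best approximations, and stationary Gaussian processes*, Russian Math. Surveys 37 (1982), 61–144.
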